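\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{char}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fsl}{\mathfrak{sl}}
\newcommand{\Fgl}{\mathfrak{gl}}
\newcommand{\Fso}{\mathfrak{so}}
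\newcommand{\Fsp}{\mathfrak{sp}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Equations in simple Lie algebras of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(X_1,\dots ,X_d)$ be a Lie polynomial over a field of
characteristic zero. We prove that if $P$ is not an identity of
$\Fsl_r$, then the map $P\colon \Fg^d\to\Fg$ is dominant for every
absolutely simple Lie algebra $\Fg$ of rank at least $72r^3$. The
bound depends neither on the degree of $P$ nor on the number of
variables. This gives an infinitesimal form of Borel's theorem on
word maps which applies to every nonzero Lie polynomial. The case
$r=2$ is due to Bandman, Gordeev, Kunyavski\u\i\ and Plotkin.

We also show that over an algebraically closed field of any
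characteristic $\ne 2$, a nonzero Lie polynomial attains every
element of $\Fsl_n$, $\Fso_n$, $\Fsp_n$ whose rank distance from the
scalars exceeds a constant independent of $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An element $P(X_1,\dots ,X_d)$ of the free Lie algebra over a field
$K$ can be evaluated on any Lie $K$-algebra $\Fg$. This paper is
devoted to the following problem, raised in
\cite[Questions 1.1 and 3.1]{BGKP}.

\begin{Question}\label{quest}
Let $\Fg$ be a finite-dimensional simple Lie algebra over an
algebraically closed field. Which non-vanishing assumptions on $P$
guarantee that the equation
$$P(X_1,\dots ,X_d)=A$$
has a solution for a generic $A\in\Fg$? For which individual $A$ can
it be solved?
\end{Question}

The model is Borel's theorem \cite{Bo}: every nontrivial group word
induces a dominant map on every connected semisimple algebraic group.
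Its proof is an induction which starts from the fact that $SL_2$
satisfies no group law. The Lie algebra $\Fsl_2$ does satisfy
identities. Bandman, Gordeev, Kunyavski\u\i\ and Plotkin \cite{BGKP}
showed that if $P$ is not one of them and $\ch K\ne2$, then $P$ is
dominant on all Chevalley algebras. The remaining polynomials are the
subject of \cite[Question 7.6]{BGK} and \cite[Remark 7]{KBKP}.

If $P$ first becomes nonzero on $\Fsl_r$, Borel's induction only
shows that the codimension of the image in $\Fsl_n$ does not increase
for $n\ge r$. An estimate of this kind holds for associative
polynomials as well: Rowen and Vishne \cite{RV} proved that a
non-identity of $r\times r$ matrices has at least $n-r$ algebraically
independent eigenvalues on $n\times n$ matrices. For further work on
eigenvalues of noncommutative functions see \cite{BV} and the recent
preprint \cite{Ei}. In other directions, Glazer and Hendel \cite{GH}
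proved flatness for sums of Lie polynomials in disjoint variables,
the number of summands being polynomial in the degree. Vitas
\cite{Vi} proved that the image of a nonzero \emph{multilinear}
polynomial contains $\Fsl_n(\C)$ once $n$ exceeds a bound depending
on the degree.

Our main result (Theorem \ref{th:main}) says that in characteristic
zero the codimension reaches zero after a number of steps which
depends on $r$ alone:

\medskip
\emph{If $P$ is not an identity of $\Fsl_r$, then $P$ is dominant on
$\Fsl_n$ for $n\ge 36r^3$, and on every simple Lie algebra of rank at
least $72r^3$.}
\medskip

\noindent Here $P$ need not be homogeneous, and its degree may be
arbitrarily large compared with the rank. Every nonzero $P$ satisfies
the hypothesis for some $r$.

Since the degree is unbounded, we cannot choose matrices adapted to
the monomials of $P$. We argue geometrically instead
(Section \ref{sec:dom}). Evaluating $P$ on block triangular matrices
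whose blocks share eigenvalues, we show that failure of dominancy
forces a relation with separated variables,
$\sum\eta_i(\lambda_i)\,d\lambda_i=0$, between the eigenvalues of
$P$. Lie polynomials commute with tensor products of representations,
and this forces all $\eta_i$ to be one polynomial of degree less than
$2r$. Such a relation fails in a suitable division algebra.

The second half of Question \ref{quest} is treated in Section
\ref{sec:sur} by a different method, which works in every
characteristic $\ne2$ but gives bounds depending on the degree. There
we solve the equation in $\Fsl_n$, $\Fso_n$, $\Fsp_n$ for all $A$
except possibly those which differ from a scalar by a matrix of
bounded rank. The limits of both results are discussed in Section
\ref{sec:rem}.

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions}\label{2.1}
Dominancy of $P$, and the property of being an identity, are not
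affected by extensions of infinite fields. As $P$ has finitely many
coefficients, in characteristic zero we may thus take $K=\C$. If $P$
has a nonzero linear term, it is surjective on every Lie algebra.

Accordingly, in this section and in the proofs of Section
\ref{sec:dom} we assume that $K=\C$, that $P$ has no linear term, and
that $P$ is not an identity of $\Fsl_r$, $r\ge2$. Put
$\SX_n=\Fgl_n^{\,d}$. Then $P(\SX_n)=P(\Fsl_n^{\,d})$. Denote by
$c_n$ the codimension of the closure of
$$\{\det(t-P(x))\mid x\in\SX_n\}$$
in the affine $n$-space of monic polynomials of degree $n$. Since
$\tr P=0$, we have $c_n\ge1$. The image of $P$ is stable under
conjugation, so
\begin{equation}\label{eq:dom}
P \text{ is dominant on } \Fsl_n \iff c_n=1 .
\end{equation}

\subsection{Generic matrices}\label{2.2}
The generic $n\times n$ matrices generate a division algebra of
degree $n$ whose centre is the field of rational $PGL_n$-invariants
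(Amitsur, Procesi; see \cite{Ro}). The following three facts exploit
this in the manner of \cite{Bo} and \cite{BGKP}; compare also
\cite{BV}, \cite{RV}.

\medskip
{\bf a.} {\it For $n\ge r$ the function $\det P$ is not identically
zero on $\SX_n$, and $\det(t-P)$ is a power of an irreducible
polynomial over $\C(\SX_n)$.}

\begin{proof}
The value of $P$ at generic matrices is a nonzero element of a
division algebra. Hence it is invertible, and its characteristic
polynomial is a power of an irreducible polynomial over the centre.
The centre is algebraically closed in $\C(\SX_n)$ because $PGL_n$ is
connected.
\end{proof}

{\bf b.} {\it We have $r-1\ge c_r\ge c_{r+1}\ge\cdots$.}

\begin{proof}
The function $\det P$ vanishes at $0$ and is nonzero on $\SX_r$, so
$c_r\le r-1$. The closure of the set of characteristic polynomials in
size $n+1$ is irreducible. It contains a subvariety of dimension
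$n-c_n$ coming from the points $x\oplus0$, $x\in\SX_n$. By {\bf a},
this inclusion is strict.
\end{proof}

{\bf c.} {\it For $n\ge 2r$ the polynomial $\det(t-P)$ has $n$
distinct roots over $\C(\SX_n)$, and its Galois group $\Gamma_n$ is
$(n-2r+1)$-transitive on them.}

\begin{proof}
Choose a prime $\ell$ with $r\le \ell\le 2r$. For $n=\ell$ the
polynomial is either irreducible or a power of a linear one. The
second case contradicts $\tr P=0$, $\det P\ne0$. If $P(x)$ is
invertible and has simple spectrum, then $P(x\oplus 0)$ has simple
spectrum. So, by induction and {\bf a}, the polynomial is separable
and irreducible for all $n\ge \ell$.

View $\Gamma_n$ as a monodromy group. Loops consisting of points
$x\oplus0$ show that the stabilizer of a root in $\Gamma_{n+1}$
contains $\Gamma_n$. Hence $\Gamma_n$ is $(n-\ell+1)$-transitive.
\end{proof}

\subsection{Conormal spaces}\label{2.3}
For $x\in\SX_n$ put
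$$\SN_x=\{\nu\in\Fgl_n\mid \tr(\nu\, dP_x(\xi))=0
\text{ for all }\xi\in\SX_n\}.$$

{\bf d.} {\it For every $x$ we have $\dim\SN_x\ge c_n$, and $\SN_x$
commutes with $P(x)$. If $P(x)$ has distinct eigenvalues
$\lambda_1,\dots ,\lambda_n$, then in its eigenbasis $\SN_x$ consists
of the diagonal matrices $(\nu_1,\dots ,\nu_n)$ such that
$\sum\nu_i\,d\lambda_i=0$ at $x$.}

\begin{proof}
The matrices with a given characteristic polynomial form a variety of
dimension $n^2-n$. Therefore $\rk dP_x\le n^2-c_n$. By equivariance,
$\im dP_x\supseteq[\Fgl_n,P(x)]$, which gives the second assertion.
Finally, $d\lambda_i$ is the $i$th diagonal entry of $dP_x$.
\end{proof}

\subsection{Power sums}\label{2.4}
The next fact is a variant of a result of Reichstein and Youssin
\cite{RY} on traces of powers in generic division algebras.

\medskip
{\bf e.} {\it Let $\psi\in\C[z]$ have degree $j$, $2\le j\le 2r$.
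Then $\tr\psi(P)$ is not constant on $\SX_n$ for $n\ge 2r^2$.}

\begin{proof}
Let $p$ be a prime divisor of $j$, and let $q=p^k$ be the least power
of $p$ with $q\ge r$. Then $q<pr\le 2r^2$. Bordering matrices by
zeros, we see that it suffices to treat $\SX_q$. Let $Q$ be the
highest homogeneous component of $P$ which is nonzero on $\SX_q$. We
have to show that $\tr Q^j\ne0$ on $\SX_q$.

Let $\zeta$ be a primitive $p$th root of unity. In the $l$th factor
of $M_q(\C)=M_p(\C)^{\otimes k}$ choose $U_l,V_l$ with
$U_l^p=V_l^p=1$, $U_lV_l=\zeta V_lU_l$. Put $u_l=s_lU_l$,
$v_l=t_lV_l$, where $s_l,t_l$ are commuting indeterminates. The
$\C$-algebra $D$ generated by all $u_l,v_l$ contains a basis of the
matrix algebra over $\C(s_1,\dots ,t_k)$. Hence $Q$ takes a value
$w\ne0$ on $D$.

Order the monomials in $u_1,\dots ,v_k$ lexicographically. The
leading term of $w^j$ is the $j$th power of the leading term of $w$.
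It is a nonzero scalar matrix because $p\mid j$. Its trace is nonzero
and is the leading term of $\tr w^j$.
\end{proof}

\section{Dominancy of polynomial maps in large rank}\label{sec:dom}

\subsection{}
Here is our main result.

\begin{Theorem}\label{th:main}
Let $\ch K=0$, and suppose that the Lie polynomial
$P(X_1,\dots ,X_d)$ is not an identity of $\Fsl_r(K)$. Then the map
$P\colon\Fg^d\to\Fg$ is dominant
\begin{itemize}
\item[{\rm (i)}] for $\Fg=\Fsl_n$ with $n\ge36r^3$;
\item[{\rm (ii)}] for every absolutely simple Lie algebra $\Fg$ of
rank at least $72r^3$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{cor:main}
Let $K$ be algebraically closed of characteristic zero. If $P$ is
nonzero on some simple Lie algebra of rank $s$, then $P$ is dominant
on every semisimple Lie algebra $\Fg$ whose simple ideals have rank
at least $72(31s)^3$. Every element of such a $\Fg$ is a sum of two
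values of $P$.
\end{Corollary}

\begin{proof}
A simple Lie algebra of rank $s$ embeds in $\Fsl_{31s}$. Dominancy
can be checked on the simple ideals. If $U\subseteq P(\Fg^d)$ is open
and dense, then $U$ meets $A-U$ for every $A\in\Fg$.
\end{proof}

\subsection{}\label{3.2}
We begin the proof of (i) by fixing some local data. Put
$$a=9r^2,\qquad c=c_a\le r-1 .$$
Take a general point $x^\circ\in\SX_a$. By \ref{2.2}.{\bf c}, the
eigenvalues $\lambda_1,\dots ,\lambda_a$ of $P$ are distinct
holomorphic functions near $x^\circ$. Some $a-c$ of them are
algebraically independent. Since $\Gamma_a$ is $c$-transitive,
\emph{any} $a-c$ of them are. We may therefore assume that any $a-c$
of the differentials $d\lambda_i$ are linearly independent at
$x^\circ$.

The map $\lambda=(\lambda_1,\dots ,\lambda_a)$ is a submersion from a
neighbourhood of $x^\circ$ onto a complex submanifold $Y\subset\C^a$
of codimension $c$, which is a piece of an algebraic variety. Let
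$y^\circ=\lambda(x^\circ)$, and let $y\mapsto x(y)$ be a holomorphic
section with $x(y^\circ)=x^\circ$. Denote by $N_y\subset\C^a$ the
conormal space of $Y$ at $y$. It contains $\one=(1,\dots ,1)$, and
\ref{2.3}.{\bf d} identifies it with $\SN_{x(y)}$.

For $y,z\in Y$ let $\xi$ be a $d$-tuple of matrices of size $2a$
supported in the upper right $a\times a$ block. Then
$dP_{x(y)\oplus x(z)}(\xi)$ is supported in the same block. Write this
block in eigenbases of $P(x(y))$ and $P(x(z))$, chosen continuously,
and let $\ell_i^{y,z}(\xi)$ be its $(i,i)$ entry. For $y=z=y^\circ$
the block equals $dP_{x^\circ}(\xi)$, so
$\ell_i^{y^\circ,y^\circ}=d\lambda_i$.

After shrinking $Y$, the following hold for all $y,z\in Y$:
\begin{enumerate}
\item $y_i\ne z_k$ whenever $i\ne k$;
\item if $y\ne z$, then $y_i=z_i$ for fewer than $a-c$ indices $i$;
\item any $c$ coordinates give an isomorphism $N_y\to\C^c$;
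\item any $a-c$ of the functionals $\ell_i^{y,z}$ are linearly
independent.
\end{enumerate}

\begin{Definition}
Let $y^1,\dots ,y^k$ be distinct points of $Y$. A tuple
$(\nu^1,\dots ,\nu^k)$ with $\nu^s\in N_{y^s}$ is called
\emph{compatible} if $\nu_i^s=\nu_i^t$ whenever $y_i^s=y_i^t$.
\end{Definition}

\begin{Lemma}\label{lem:comp}
The space of compatible tuples has dimension at least $c_{ka}$.
\end{Lemma}

\begin{proof}
Let $x=x(y^1)\oplus\dots\oplus x(y^k)$, acting on
$V_1\oplus\dots\oplus V_k$. The map $dP_x$ respects the block
decomposition, so $\SN_x$ is the sum of its block components. An
off-diagonal component intertwines $P(x(y^s))$ and $P(x(y^t))$. By
(1), it can have nonzero entries only at the places $(i,i)$ with
$y_i^s=y_i^t$. These entries are the coefficients of a linear
relation between the corresponding functionals $\ell_i^{y^s,y^t}$.
By (2) and (4) they vanish. Thus
\begin{equation}\label{eq:split}
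\SN_x=N_{y^1}\oplus\dots\oplus N_{y^k}.
\end{equation}

Choose a strictly block upper triangular $\xi=(\xi_{st})_{s<t}$ such
that all the numbers $\ell_i^{y^s,y^t}(\xi_{st})$ are nonzero. Put
$x'=x+\varepsilon\xi$ with $\varepsilon\ne0$ small. By
\ref{2.3}.{\bf d}, it is enough to embed $\SN_{x'}$ in the space of
compatible tuples.

Give the block $(s,t)$ the degree $t-s$. Let $g_\tau$ be the inner
automorphism which multiplies the component of degree $m$ by
$\tau^m$. Then $g_\tau x'\to x$ as $\tau\to0$, and
$g_\tau\SN_{x'}=\SN_{g_\tau x'}$. Passing to the limit, we see that
the component of lowest degree of any nonzero $\nu\in\SN_{x'}$ lies
in $\SN_x$. By \eqref{eq:split}, this degree is $0$. So $\nu$ is
block upper triangular, its diagonal blocks $\nu^s$ lie in
$N_{y^s}$, and they determine $\nu$.

It remains to check compatibility. Let $\alpha$ be an eigenvalue of
$P(x')$, and let $s_1<\dots<s_l$ be the blocks in which it occurs. By
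(1), it occurs with the same index $i$ in all of them. The block flag
induces a complete flag on the $l$-dimensional generalized eigenspace
of $\alpha$. In an adapted basis $P(x')-\alpha$ is strictly
triangular there, with superdiagonal entries
$$\varepsilon\,\ell_i^{y^s,y^t}(\xi_{st})+O(\varepsilon^2),\qquad
(s,t)=(s_1,s_2),\dots ,(s_{l-1},s_l).$$
These are nonzero, so $P(x')$ acts on this space by a single Jordan
block. As $\nu$ commutes with $P(x')$, it has only one eigenvalue
there. Hence $\nu_i^{s_1}=\dots=\nu_i^{s_l}$.
\end{proof}

\subsection{}
The following term is borrowed from web geometry, see \cite{PP}.

\begin{Definition}
Let $x\in\SX_a$ be a point at which $P$ has simple spectrum. An
\emph{abelian relation} at $x$ is a tuple $(\eta_1,\dots ,\eta_a)$,
where $\eta_i$ is a holomorphic germ at $\lambda_i(x)$ of an
algebraic function of one variable, such that near $x$
\begin{equation}\label{eq:abel}
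\sum_{i=1}^a\eta_i(\lambda_i)\,d\lambda_i=0 .
\end{equation}
It is \emph{trivial} if all $\eta_i$ are equal to the same constant.
\end{Definition}

\begin{Proposition}\label{prop:exist}
If $c_n\ge2$ for some $n\ge 4ra$, then there is a nontrivial abelian
relation at $x^\circ$.
\end{Proposition}

\begin{proof}
Choose disjoint sets of indices $I,I'$ of size $c$, and a set $J$ of
size $a-c$ containing both. The $y_i$, $i\in J$, are local
coordinates on $Y$. For $y$ in a small neighbourhood $Y'$ of
$y^\circ$ define $\sigma(y)\in Y$ by
$$\sigma(y)_i=y_i\quad(i\in I'),\qquad
\sigma(y)_i=y_i^\circ\quad(i\in J\setminus I').$$
Given $v\in N_{y^\circ}$, use (3) twice. First take the element of
$N_{\sigma(y)}$ which agrees with $v$ on $I$. Then take the element
$\nu(y,v)\in N_y$ which agrees with the latter on $I'$. The vector
$\nu(y,v)$ is linear in $v$, and holomorphic and algebraic in $y$.
Moreover, $\nu(y^\circ,v)=v$ and $\nu(y,\one)=\one$.

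Let $E\subseteq N_{y^\circ}$ be defined by the linear conditions
\begin{equation}\label{eq:cond}
\nu_i(y,v)=\nu_i(z,v)\qquad
(1\le i\le a,\quad y,z\in Y',\quad y_i=z_i).
\end{equation}
Since $\dim N_{y^\circ}=c$ and $\one\in E$, at most $c-1$ of these
conditions suffice to define $E$. Form the set consisting of
$y^\circ$ and of the points $y,z,\sigma(y),\sigma(z)$ for each of the
chosen conditions. It has $k\le 4c-3<4r$ elements.

Consider a compatible tuple for this set, and let $v$ be its member
at $y^\circ$. For each chosen condition, compatibility implies that
the members at $y$ and $z$ are $\nu(y,v)$ and $\nu(z,v)$, and then
that \eqref{eq:cond} holds. So the tuple is determined by $v$, and
$v\in E$. By Lemma \ref{lem:comp} and \ref{2.2}.{\bf b},
$$\dim E\ge c_{ka}\ge c_n\ge2 .$$

Take $v\in E\setminus\C\one$. By \eqref{eq:cond} we can write
$\nu_i(y,v)=\eta_i(y_i)$. Restricting to an algebraic arc in $Y'$
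through $y^\circ$ on which $y_i$ is a coordinate, we see that
$\eta_i$ is holomorphic and algebraic. The inclusion
$\nu(y,v)\in N_y$ is \eqref{eq:abel}.
\end{proof}

\subsection{}
So far the Lie structure has been used only through $\tr P=0$. We now
use the identity
\begin{equation}\label{eq:tensor}
P(x'\otimes1+1\otimes x'')=P(x')\otimes1+1\otimes P(x''),
\qquad x',x''\in\SX_{3r}.
\end{equation}
It holds because $(A,B)\mapsto A\otimes1+1\otimes B$ is a
homomorphism of Lie algebras. Call $x'\otimes1+1\otimes x''\in\SX_a$
a \emph{tensor point}.

Let $\alpha_i$ and $\beta_k$ be the eigenvalues of $P(x')$ and
$P(x'')$. The algebraic functions $\alpha_i$ and
$\alpha_i-\alpha_{i'}$ $(i\ne i')$ are nonzero by \ref{2.2}.{\bf a}
and {\bf c}. All their branches vanish at the origin, so they are not
constant. The same holds for the $\beta_k$. Hence at a general tensor
point the eigenvalues $\alpha_i+\beta_k$ of $P$ are distinct and
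avoid any prescribed finite set.

\begin{Lemma}\label{lem:tensor}
Every abelian relation at a general tensor point has a component
which is a polynomial of degree at most $2r-2$.
\end{Lemma}

\begin{proof}
Index the components by the pairs $(i,k)$, and let $\psi_{ik}$ be a
primitive of $\eta_{ik}$. By \eqref{eq:tensor}, the sum
$\sum\psi_{ik}(\alpha_i+\beta_k)$ is locally constant as a function
of $(x',x'')$.

Put $e=c_{3r}\le r-1$ and $f=3r-e$, so that $f>2e$. After
renumbering, $\alpha_1,\dots ,\alpha_f$ are local coordinates on the
manifold of spectra of $P(x')$, and similarly for
$\beta_1,\dots ,\beta_f$. Apply
$\partial^2/\partial\alpha_i\partial\beta_k$ to our sum for all
$i,k\le f$. We get
$$\begin{pmatrix}1_f&A\end{pmatrix}\Theta
\begin{pmatrix}1_f\\ B\end{pmatrix}=0,\qquad
\Theta=\bigl(\eta_{ik}'(\alpha_i+\beta_k)\bigr)_{i,k\le 3r},$$
where $A$ has $e$ columns and $B$ has $e$ rows. Thus the upper left
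$f\times f$ block $\Theta_0$ of $\Theta$ has generic rank
$\rho\le2e<f$. Its entries are functions of the $2f$ independent
variables $\alpha_i,\beta_k$.

Choose a nonzero minor of $\Theta_0$ of order $\rho$, and a place
$(i,k)$ of $\Theta_0$ outside its rows and columns. Fix general
values of all the variables except $\alpha_i,\beta_k$. The vanishing
of the bordered minor gives, for $\theta=\eta_{ik}'$,
$$\theta(\alpha_i+\beta_k)=\sum_{l=1}^{\rho}g_l(\alpha_i)h_l(\beta_k).$$
Differentiating in $\beta_k$, we see that $\theta$ and all its
derivatives span a space of dimension at most $\rho$. So $\theta$
satisfies a linear differential equation with constant coefficients
and is entire. Being algebraic, it is a polynomial. Its degree is
less than $\rho$, whence $\deg\eta_{ik}\le\rho\le2r-2$.
\end{proof}

\begin{Proposition}\label{prop:trivial}
Every abelian relation at $x^\circ$ is trivial.
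\end{Proposition}

\begin{proof}
Let $(\eta_i)$ be an abelian relation, and let $S\subset\C$ be the
finite set of poles and branch points of all branches of the
$\eta_i$. Let $\Omega\subset\SX_a$ be the set of points at which the
spectrum of $P$ is simple and disjoint from $S$. It is Zariski open
and contains a general tensor point, so it is dense and connected.

Pick $x^1\in\Omega$ near $x^\circ$. The relation can be continued
along every path in $\Omega$ starting at $x^1$. Continuation along
loops, followed by renumbering of the eigenvalues, produces finitely
many abelian relations at $x^1$. Let $\SA$ be their linear span. The
group $\pi_1(\Omega,x^1)$ acts on $\SA$ and permutes the indices
through its quotient $\Gamma_a$.

Consider the set of indices $i$ such that the $i$th component of
every member of $\SA$ is a polynomial of degree at most $2r-2$. If it
were empty, a general member of $\SA$ would have no such component.
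Its continuation to a general tensor point would contradict Lemma
\ref{lem:tensor}. So the set is non-empty. It is
$\Gamma_a$-invariant, and hence contains all the indices.

Thus $\SA$ is a $\Gamma_a$-submodule of $\C^a\otimes\C[z]$, where
$\Gamma_a$ acts on the first factor. As $\Gamma_a$ is $2$-transitive,
$\C^a=\C\one\oplus H$ with $H$ irreducible of dimension $a-1$.
Suppose that $\SA\not\subseteq\one\otimes\C[z]$. Then
$\SA\supseteq H\otimes\theta$ for some polynomial $\theta\ne0$. At a
general point $y\in Y$ this gives $a-1>c$ independent elements of
$N_y$, which is impossible.

So all $\eta_i$ are equal to one polynomial $\eta$ of degree at most
$2r-2$. Let $\psi$ be its primitive. By \eqref{eq:abel},
$\tr\psi(P)$ is constant on $\SX_a$. By \ref{2.4}.{\bf e}, we have
$\deg\psi\le1$, and $\eta$ is constant.
\end{proof}

\subsection{}
We can now finish the proof of Theorem \ref{th:main}. Since
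$4ra=36r^3$, Propositions \ref{prop:exist} and \ref{prop:trivial}
give $c_n=1$ for $n\ge36r^3$. By \eqref{eq:dom}, this is (i).

For (ii) it remains to consider the orthogonal and symplectic
algebras of rank $k\ge72r^3$. Write a maximal isotropic subspace of
the natural module as $V_1\oplus V_2$ with $\dim V_i\ge36r^3$, and
choose a dual isotropic subspace $V_1^*\oplus V_2^*$. Let
$\Fh\cong\C^k$ be an adapted Cartan subalgebra, and let $s_i$ be the
sum of the coordinates on $\Fh$ corresponding to $V_i$. The
subalgebras
$$\Fg_+=\Fsl(V_1\oplus V_2),\qquad \Fg_-=\Fsl(V_1\oplus V_2^*)$$
of $\Fg$ meet $\Fh$ in the distinct hyperplanes
$\Fh_\pm=\{s_1\pm s_2=0\}$. Both contain
$\Fg_0=\Fsl(V_1)\oplus\Fsl(V_2)$.

No root of $\Fg$ vanishes on $\Fh_+\cap\Fh_-$. So, by (i), there is
$x\in\Fg_0^d$ such that $P(x)$ is a regular element of $\Fh$. On a
connected neighbourhood $U$ of $x$ in $\Fg^d$ there is a holomorphic
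map $\mu\colon U\to\Fh$ such that $\mu(x)=P(x)$ and $P(x')$ is
conjugate to $\mu(x')$ for all $x'\in U$. By (i) applied to
$\Fg_\pm$, the Zariski closure of $\mu(U)$ contains $\Fh_+$ and
$\Fh_-$. This closure is irreducible, so it equals $\Fh$. The
conjugates of $\Fh$ are dense in $\Fg$, and Theorem \ref{th:main}
follows. \qed

\section{Towards surjectivity}\label{sec:sur}

In this section $K$ is algebraically closed and $\ch K\ne2$. Put
$p=\ch K$ if this is positive, and $p=3$ otherwise. Let $\Fg$ be one
of $\Fsl_n$, $\Fso_n$, $\Fsp_n$, let $V$ be its natural module, and
let $G$ be $GL_n$, $O_n$, $Sp_n$, respectively.

\begin{Theorem}\label{th:sur}
Let $P$ be a nonzero Lie polynomial of degree $m$, and put
$b=p^{m(m-1)/2}$. Then $P(\Fg^d)$ contains every $A\in\Fg$ such that
$$\rk(A-\alpha\cdot 1)\ge16b\quad\text{for all }\alpha\in K .$$
In particular, $P$ is dominant on $\Fg$ for $n>16b$.
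\end{Theorem}

We may assume $m\ge2$ and $n\ge16b$. Let $Q$ be the component of $P$
of degree $m$. The elements $e\in\Fg$ with $e^2=0$ and $\rk e=4b$
form one $G$-orbit $\SO$, which is stable under nonzero scalars.

\begin{Proposition}\label{prop:smooth}
There is $x\in\Fg^d$ such that $Q(x)\in\SO$ and $dQ_x$ is surjective.
\end{Proposition}

The proof starts from a block diagonal point at which the
differential is surjective on the off-diagonal blocks. For
polynomials linear in one variable this device appears in
\cite[Section 4]{BGKP} and \cite{Vi}. In general we obtain such a
point from modular representations; see \cite{Ja} for the facts on
$p$-characters used below.

\begin{proof}
Suppose first that $\ch K=p$. In the free associative algebra write
$Q=\sum D_iX_i$. Induction on Lie monomials gives
$dQ_x(\xi)=\sum D_i(\ad x)\xi_i$.

Fix $D=D_i\ne0$ and a monomial $X_{i_1}\cdots X_{i_{m-1}}$ occurring
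in it. Let $\Fn$ be the restricted Lie algebra of strictly upper
triangular $m\times m$ matrices. Define $z\in\Fn^d$ by
$z_j=\sum_{t:\,i_t=j}E_{t,t+1}$. Then $Q(z)=0$. The matrix $D(z)$ has
a nonzero corner entry, so $D(z)\ne0$ in $U(\Fn)$.

The algebra $U(\Fn)$ is a domain, free of rank $b$ over its
$p$-centre. Hence multiplication by $D(z)$ has nonzero determinant.
So $D(z)$ is invertible in the reduced enveloping algebra
$U_\chi(\Fn)$, and on every module with $p$-character $\chi$, for
$\chi$ in a dense open subset of $\Fn^*$. Choose
$\chi_1,\dots ,\chi_l$ so that all $\pm\chi_s$, $\pm2\chi_s$,
$\pm\chi_s\pm\chi_t$ $(s\ne t)$ lie in this subset. Put
$V_s=U_{\chi_s}(\Fn)$, and make $V$ an $\Fn$-module by writing
$$V=V_0\oplus\bigoplus_{s=1}^lV_s\quad(\Fg=\Fsl_n),\qquad
V=V_0\oplus\bigoplus_{s=1}^l(V_s\oplus V_s^*)\quad\text{(otherwise)}.$$
Here $V_0$ is trivial, and $l$ is as large as possible. Each element
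of $\Fn$ has a single eigenvalue on $V_s$, and $p\mid b$, so $\Fn$
maps to $\Fg$ in all cases. Let $x^\circ\in\Fg^d$ be the image of
$z$.

Write $\operatorname{Lie}G=\Fl\oplus\Fm$, the sum of the block
diagonal and the off-diagonal parts. Since $p$-characters add under
tensor products, $D(z)$ is invertible on $\Fm$. Therefore
$$Q(x^\circ)=0,\qquad \im dQ_{x^\circ}\supseteq\Fm .$$

{\it Claim.} There is $e\in\SO\cap\Fm$ whose centralizer in $\Fl$
consists of scalars.

Identify each $V_s$, $s\ge1$, with $K^b$. Let $R=(K^b)^4$, and let
$T,T'$ generate the algebra $M_b(K)$. Define $\pi_s\colon R\to K^b$
by
$$\pi_s(w)=w_s\ \ (s\le4),\quad \pi_5(w)=w_1+\dots+w_4,\quad
\pi_6(w)=w_1+Tw_2+T'w_3 .$$
If $\mu\in\End R$ satisfies $\pi_s\mu=\nu_s\pi_s$ for some
$\nu_1,\dots ,\nu_6$, then $\mu$ is a scalar. We shall take $e=IJ$,
where $J\colon V\to R$ is surjective, and $I\colon R\to V$ has the
component $\pi_s$ in $V_s$ for $1\le s\le6$. Any $\nu\in\Fl$
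commuting with $e$ then preserves $\im I$, and so $\nu I=\alpha I$
for a scalar $\alpha$.

For $\Fsl_n$, let $J$ be an isomorphism on
$V_7\oplus\dots\oplus V_{10}$ and zero on the other blocks. Let the
components of $I$ be zero in these four blocks and surjective in all
the others. Then $e\in\SO\cap\Fm$. For $\nu$ as above we also have
$J\nu=\alpha J$, whence $\nu=\alpha$.

For $\Fso_n$ and $\Fsp_n$, give $R$ a nondegenerate form of symmetry
opposite to that of $V$, for which $\{w_1=w_2=0\}$ is Lagrangian. Let
$J=I^*$, and choose the remaining components of $I$ as follows:
\begin{itemize}
\item in $V_s$, $s>6$, any surjection, and in $V_s^*$, $s>2$, zero;
\item in $V_0$, a surjection depending only on $(w_1,w_2)$;
\item in $V_1^*\oplus V_2^*$, a map depending only on $(w_1,w_2)$
which makes $\im I$ isotropic.
\end{itemize}
These choices are possible because $\dim V_0<2b$ and $p\ne2$. Again
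$e\in\SO\cap\Fm$. Now $0=[\nu,e]=2\alpha e$, whence $\alpha=0$ and
$\nu=0$. The claim is proved.

Taking orthogonal complements for the trace form, we deduce that
$\Fm+[\operatorname{Lie}G,e]=\Fg$. Choose $\xi^\circ$ with
$dQ_{x^\circ}(\xi^\circ)=e$. The morphism
$$(\xi,g,t)\longmapsto t^{-1}Q(x^\circ+t\xi)-geg^{-1}\in\Fg$$
vanishes at $(\xi^\circ,1,0)$ and is submersive there with respect to
$(\xi,g)$. Hence it has a zero with the same property and with
$t\ne0$. For $x=x^\circ+t\xi$ we get $Q(x)\in\SO$ and
$\im dQ_x+[\operatorname{Lie}G,Q(x)]=\Fg$. By equivariance, the
second summand lies in the first.

Finally, let $\ch K=0$. Extend the $3$-adic valuation to $K$. The
valuation ring is henselian, with algebraically closed residue field
of characteristic $3$. Multiply $Q$ by a scalar so that it is
integral with nonzero reduction. Take the split form of $\Fg$ and a
standard representative $e\in\SO$ over $\mathbb Z[1/2]$. By the case
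already treated, the equation $Q(x)=e$ has a solution with surjective
differential over the residue field. It lifts by Hensel's lemma.
\end{proof}

\begin{Lemma}\label{lem:deg}
For $A$ as in Theorem \ref{th:sur} there is a cocharacter $\gamma$ of
$G$ such that $A(t)=t^2\gamma(t)A\gamma(t)^{-1}$ is polynomial in $t$
and $A(0)\in\SO$.
\end{Lemma}

\begin{proof}
It suffices to find subspaces $E\subset E'\subset V$ with
$\dim E=4b$, such that $A$ induces an isomorphism $E\to V/E'$ and,
if $\Fg\ne\Fsl_n$, $E'=E^\perp$. Indeed, we can then take $\gamma$
with the weights $1,0,-1$ on $E$, $E'/E$, $V/E'$. We enlarge $E$ step
by step. Let $\dim E=j<4b$, and suppose that $S=E+AE$ has dimension
$2j$.

Let $\Fg=\Fsl_n$. If $v$ and $Av$ were dependent modulo $S$ for all
$v$, we would have $\im(A-\alpha)\subseteq S$ for some $\alpha$,
contrary to the hypothesis. So a vector can be added to $E$. At the
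end, let $E'$ be a complement of $AE$ containing $E$.

In the other cases we keep $E$ isotropic and the form $(Av,w)$
nondegenerate on $E$. Then $S$ is nondegenerate. On $S^\perp$ the
form $(Av,w)$ has rank at least $\rk A-4j>0$. For $\Fsp_n$, add a
vector $v\in S^\perp$ with $(Av,v)\ne0$. For $\Fso_n$, add an
isotropic plane $\langle v,w\rangle\subset S^\perp$ with
$(Av,w)\ne0$. It exists because the bivectors of isotropic planes
span $\Lambda^2S^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sur}]
We argue as in the nilpotent--Jacobian method of \cite{DJOD}. The
equation
$$\tau^{2m}P(\tau^{-2}y)=A(\tau^m)$$
is polynomial in $(y,\tau)\in\Fg^d\times K$. For $\tau=0$ it reads
$Q(y)=A(0)$. By Proposition \ref{prop:smooth}, this has a solution at
which $dQ$ is surjective. So there is a solution with $\tau\ne0$, and
then $P(\tau^{-2}y)$ is $G$-conjugate to $A$.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

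\begin{Remark}
Question 3.1 of \cite{BGKP} asks whether $P$ is dominant on every
semisimple Lie algebra on which it is nonzero. Theorem \ref{th:main}
gives dominancy only after the rank is raised to order $r^3$, and
says nothing about smaller ranks. We do not know the optimal order of
the threshold. In our proof a factor $r^2$ comes from the tensor
points and from \ref{2.4}.{\bf e}, and a factor $r$ comes from the
number of blocks in Proposition \ref{prop:exist}.
\end{Remark}

\begin{Remark}
Theorem \ref{th:main} has no literal analogue for associative
polynomials. The polynomial $[X,Y]^2$ is noncentral on $n\times n$
matrices for $n\ge3$, and its trace is not identically zero. Yet its
values lie in a hypersurface for every $n$, because suitable square
roots of their eigenvalues add up to zero. This is an abelian
relation with $\eta(z)=z^{-1/2}$. For Lie polynomials such relations
are excluded by \eqref{eq:tensor}.
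\end{Remark}

\begin{Remark}
In odd characteristic Theorem \ref{th:sur} gives dominancy in large
rank, with a bound depending on the degree and on the characteristic.
We do not know whether a bound in terms of $r$ alone exists there.
The argument of Section \ref{sec:dom} relies on differentials and
does not detect inseparable dominant maps.
\end{Remark}

\begin{Remark}
We have not proved that a nonzero Lie polynomial is surjective in
large rank. The elements not covered by Theorem \ref{th:sur} form a
subvariety of dimension $O(n)$ in an algebra of dimension of order
$n^2$. The first case to consider is
$\operatorname{diag}(1,\dots ,1,1-n)\in\Fsl_n(\C)$.
\end{Remark}

\end{document}
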